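\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dirl}{\mathrm{left}}
\newcommand{\dirr}{\mathrm{right}}

\title{Zigzag Gray codes for rectangulations without permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generic rectangulations are the tilings of a rectangle by rectangles in which no point belongs to four tiles.
Merino and M\"utze proved that a greedy algorithm lists every zigzag set of generic rectangulations by minimal jumps, that the listing is cyclic if the set is symmetric, and that a memoryless algorithm produces the same listing.
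Their proof passes through Reading's bijection with 2-clumped permutations and the theory of zigzag languages of permutations.
We give a direct proof of all three statements that relies on no earlier result.
We record where each rectangle was inserted, so that a jump changes one letter of a word.
For each algorithm, one short induction then shows that it finishes all words with a given prefix before moving on.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rectangulations model floorplans and cartograms, and many classes of them have been studied, among them the generic, diagonal, 1-sided and guillotine ones.
A basic algorithmic task is to list all members of such a class with $n$ rectangles.
Ideally the list is a \emph{Gray code}, which means that each member arises from its predecessor by a small change; see the survey~\cite{Mut23}.

Merino and M\"utze~\cite{MM23} solved this task for all \emph{zigzag sets}, a notion that covers the four classes just named and many classes defined by forbidden patterns.
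Their two main theorems concern two algorithms, both of which modify the current rectangulation by an operation called a \emph{jump}.
The first algorithm is greedy and remembers everything it has visited.
The second replaces this memory by two arrays of length~$n$, and it is the basis of their efficient implementations.

\subsection{Our results}

We give a short and self-contained proof of both theorems at full strength, including the statement about cyclicity.
They are Theorems~\ref{thm:greedy} and~\ref{thm:memoryless} below, and Theorems~5 and~8 in the arXiv version of~\cite{MM23}, whose numbering we follow in citations.

The original proof~\cite[Sec.~8]{MM23} has four ingredients.
The first is Reading's bijection~\cite{Rea12} between generic rectangulations and 2-clumped permutations.
The second is a geometric case analysis showing that this bijection respects insertion.
The third is the theorem of Hartung, Hoang, M\"utze and Williams~\cite{HHMW22} on zigzag languages of permutations.
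The fourth, needed for the memoryless algorithm, is a recursive description of one of its arrays at every step, analyzed in a seven-part lemma and a further double induction.

We need none of these.
The only geometric input is that deleting and inserting a rectangle are inverse operations compatible with reflection.
This is already required to make sense of the theorems, and we prove it in Lemma~\ref{lem:tree}.
It lets us write a rectangulation as a word, of which a jump changes one letter.
We then keep $n$ fixed and follow a single run of the algorithm through all words with a given prefix.
The greedy algorithm finishes these words before leaving them, because it prefers to change late letters.
The memoryless algorithm does the same, and its net effect on the array that selects the next rectangle is to move one entry to the end.

The running times of the class-specific jump oracles in~\cite{MM23}, and the treatment of block-aligned rectangulations there, are separate results that we do not revisit.

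\subsection{Related work}

The theorems, algorithms and definitions below are those of Merino and M\"utze, who attribute deletion and insertion to Hong et al.~\cite{HHC00}.
They also interpret their listing in the tree formed by these operations~\cite[Sec.~3.4]{MM23}, but they prove their theorems through permutations.

Traversing the children of tree nodes in alternating directions is a standard construction.
Hurtado and Noy~\cite{HN99} used it for triangulations, and it underlies~\cite{HHMW22}.
General recent forms are due to Brenner, Cardinal, McConville, Merino and M\"utze~\cite{BCMMM25} for supersolvable arrangements, and to Backman, Hoang and Poliakova~\cite[Prop.~7]{BHP26} for cylindrical projections of graphs.
Given Lemma~\ref{lem:tree}, this construction already shows that \emph{some} jump Gray code exists.
It remains to show that the two algorithms find it.
For permutations, the proofs of this in~\cite{HHMW22,MM23} remove the largest element and compare the run for~$n$ with the run for~$n-1$.
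Splitting by prefixes avoids that comparison.

Our words form a \emph{reflectable language} in the sense of Li and Sawada~\cite{LS09}, and the sweeps in Section~\ref{sec:sweeps} are their recursive listing with the letters taken in monotone order.
The greedy approach to Gray codes is due to Williams~\cite{Wil13}, and its connection with listings that keep words with a common prefix or suffix together is developed in~\cite{MM24}.
The array in the memoryless algorithm consists of the focus pointers of Bitner, Ehrlich and Reingold~\cite{BER76}; see also Knuth~\cite[Sec.~7.2.1.1]{Knu11}.
For the binary reflected Gray code, Au~\cite{Au26} explains these pointers by a recursion in which the last call inherits a value from its parent, as also happens in Lemma~\ref{lem:memoryless}.
Our contribution is the direct proof assembled from these ideas.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} contains the geometry.
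Sections~\ref{sec:greedy} and~\ref{sec:memoryless} state the two algorithms and their theorems, which are proved in Section~\ref{sec:proofs}.
We end with an open question in Section~\ref{sec:open}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Generic rectangulations}

Consider a tiling of a rectangle, the \emph{frame}, by $n$ axis-parallel rectangles such that no point lies in four of them.
The corners of the tiles are the \emph{vertices}, and they cut the sides of the tiles into \emph{edges}.
Every vertex other than the four corners of the frame is a T-joint.
Two tiles that share an edge are \emph{neighbors}, and their \emph{contact} records which of them is to the left of, or above, the other.
Two tilings are equivalent if some bijection between their tiles preserves the contacts.
An equivalence class is a \emph{(generic) rectangulation}, and its members are its \emph{drawings}.
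Let $\cR_n$ be the set of rectangulations with $n$ rectangles, and let $\square$ be the only element of~$\cR_1$.

The contacts determine which rectangles touch each side of the frame, namely those with no neighbor in that direction.
They also determine the order of the rectangles along a side of the frame or of a tile, as consecutive ones are neighbors.
Finally, they determine the shape of each T-joint, which can be read off from the contacts of the rectangles that meet there.
We may therefore use these notions without fixing a drawing.

A rectangulation is \emph{bottom-based} if one of its rectangles contains the whole bottom side of the frame, and \emph{right-based} if one contains the whole right side.
By \emph{reflection} we always mean reflection in the diagonal from the top-left to the bottom-right corner, with the frame drawn as a square.

\subsection{Deletion of rectangles}

Let $R\in\cR_n$ with $n\geq 2$, and let $r$ be its bottom-right rectangle.
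The top-left corner of~$r$ is a T-joint of shape $\vdash$ or~$\top$.
In the first case, the top side of~$r$ contains the bottom sides of all its upper neighbors.
We remove~$r$ and extend these neighbors down to the frame.
In terms of contacts, $r$ disappears and its left neighbors become left neighbors of its leftmost upper neighbor, so the result does not depend on the drawing.
In the second case we apply the reflected operation, which extends the left neighbors of~$r$ to the right.
The result is the \emph{parent} $p(R)\in\cR_{n-1}$.

For $1\leq j\leq n$ we put $R^{[j]}:=p^{n-j}(R)$, and $r_j$ denotes the bottom-right rectangle of~$R^{[j]}$.

\subsection{Insertion of rectangles}

Let $P\in\cR_{n-1}$.
Go through the rectangles on the bottom side of the frame from left to right, and mark an interior point of each edge on their left sides, from bottom to top.
These are the \emph{vertical insertion points}.
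Then go through the rectangles on the right side of the frame from bottom to top, and mark an interior point of each edge on their top sides, from left to right.
These are the \emph{horizontal insertion points}.
Let $q_1,\ldots,q_\nu$, with $\nu=\nu(P)$, be all these points in the order in which they were marked.

Suppose that $q_i$ is vertical; see Figure~\ref{fig:insert}.
Let $g_1,\ldots,g_\ell$ be the rectangles on the bottom side of the frame that lie to the right of~$q_i$, from left to right.
Let $h_1,\ldots,h_k$ be the left neighbors of~$g_1$, from the lowest up to the one containing~$q_i$, where $k=0$ if $q_i$ lies on the frame.
The \emph{child} $c_i(P)$ has one new rectangle, whose upper neighbors are $g_1,\ldots,g_\ell$ and whose left neighbors are $h_1,\ldots,h_k$.
The contacts of $h_1,\ldots,h_{k-1}$ with~$g_1$ are dropped, and all other contacts are kept.
If $q_i$ is horizontal, then $c_i(P)$ is given by the reflected rule.

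\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52,font=\small]
\begin{scope}
\draw (0,0) rectangle (6,4);
\draw (2,0)--(2,4) (4,0)--(4,4) (0,1)--(2,1) (4,1.5)--(6,1.5);
\draw[dashed] (0,2)--(3,2)--(3,0.4)--(6,0.4);
\fill (2,2) circle (3.5pt) node[above left] {$q_i$};
\node at (1,0.5) {$h_1$}; \node at (0.7,3.4) {$h_2$};
\node at (3,3.2) {$g_1$}; \node at (5,0.95) {$g_2$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (0,0) rectangle (6,5.5);
\draw (2,0)--(2,5.5) (4,0)--(4,5.5) (0,1)--(2,1) (4,3)--(6,3);
\fill (2,2) circle (3.5pt) node[above left] {$q_i$};
\node at (1,0.5) {$h_1$}; \node at (1,4) {$h_2$};
\node at (3,4) {$g_1$}; \node at (5,2.5) {$g_2$};
\end{scope}
\begin{scope}[xshift=16cm]
\fill[gray!25] (2,0) rectangle (6,2);
\draw (0,0) rectangle (6,5.5);
\draw (2,0)--(2,5.5) (4,2)--(4,5.5) (0,1)--(2,1) (4,3)--(6,3) (2,2)--(6,2);
\node at (1,0.5) {$h_1$}; \node at (1,4) {$h_2$};
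\node at (3,4) {$g_1$}; \node at (5,2.5) {$g_2$}; \node at (4,1) {$r_n$};
\end{scope}
\end{tikzpicture}
\caption{A drawing of~$P$, the same rectangulation stretched along the dashed path, and the child~$c_i(P)$.}
\label{fig:insert}
\end{figure}

\begin{lemma}
\label{lem:tree}
Let $P\in\cR_{n-1}$ and $\nu=\nu(P)$.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item The children $c_1(P),\ldots,c_\nu(P)$ are distinct rectangulations, and they are exactly the $R\in\cR_n$ with $p(R)=P$.
\item We have $\nu\geq 2$. The only bottom-based child is $c_1(P)$, and the only right-based child is~$c_\nu(P)$.
\item For $n\geq 2$, reflection commutes with~$p$ and has no fixed point in~$\cR_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By reflection it suffices to treat vertical insertion points and corners of shape~$\vdash$.
We first draw~$P$ so that $g_1,\ldots,g_\ell$ all reach higher than~$q_i$.
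In any drawing, place $q_i$ at a height at which there is no horizontal edge.
Take a path that runs horizontally from the left side of the frame through~$q_i$ into~$g_1$, descends inside~$g_1$ to just above the bottom of the frame, and continues horizontally to the right side.
It meets no horizontal edge.
So we can lift everything above it as far as we like, stretching the vertical edges that it crosses, without changing any contact.
This gives the required drawing.
Now cut out the rectangle spanned by~$q_i$ and the bottom-right corner of the frame, and make it a new tile.
The result is a drawing of~$c_i(P)$, and deletion undoes the cut.

Conversely, let $p(R)=P$.
After the deletion, the top-left corner of the deleted rectangle is an insertion point of~$P$, and cutting there restores~$R$.
Finally, $c_i(P)$ determines~$q_i$: the shape of the top-left corner of the new rectangle tells whether $q_i$ is vertical, and its numbers $\ell$ and~$k$ of upper and left neighbors locate~$q_i$.

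(b) The child $c_i(P)$ is bottom-based exactly if $q_i$ lies on the left side of the frame, and right-based exactly if $q_i$ lies on the top side.
Each of these sides carries one insertion point, namely $q_1$ and~$q_\nu$, respectively.

(c) Reflection interchanges the shapes $\vdash$ and~$\top$ at the top-left corner of~$r_n$, and it interchanges the two cases in the definition of~$p$.
\end{proof}

\section{The greedy algorithm}
\label{sec:greedy}

\subsection{Jumps and zigzag sets}

For $\cC_n\subseteq\cR_n$ and $1\leq j\leq n$ we write $\cC_j:=\{R^{[j]}\mid R\in\cC_n\}$.

Let $R,R'\in\cR_n$ and $2\leq j\leq n$.
We say that $R'$ arises from~$R$ by a \emph{jump of~$r_j$} if the following two conditions hold.
\begin{itemize}[leftmargin=6mm]
\item We have $R^{[j]}=c_i(P)$ and $R'^{[j]}=c_{i'}(P)$ for some $P\in\cR_{j-1}$ and $i\neq i'$.
\item For each $k>j$, the rectangulations $R^{[k]}$ and~$R'^{[k]}$ are both bottom-based or both right-based.
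\end{itemize}
This is the recursive definition of~\cite[Sec.~3.1]{MM23} written out.
The jump goes \emph{left} if $i'<i$ and \emph{right} if $i'>i$.
It is \emph{minimal} for~$\cC_n$ if no child of~$P$ with index strictly between $i$ and~$i'$ lies in~$\cC_j$.

A nonempty set $\cC_n$ is \emph{zigzag} if $c_1(P)$ and~$c_{\nu(P)}(P)$ lie in~$\cC_j$ for all $2\leq j\leq n$ and $P\in\cC_{j-1}$.
It is \emph{symmetric} if it is closed under reflection.
Every zigzag set contains the rectangulation~$V_n$ formed by $n$ columns of full height.

\subsection{Listing by minimal jumps}
\leavevmode

\smallskip
\noindent\textbf{Algorithm J} (greedy).
The input is a set $\cC_n\subseteq\cR_n$ and a start $R_0\in\cC_n$.
\begin{enumerate}[label=\textbf{J\arabic*.},leftmargin=11mm]
\item Visit~$R_0$.
\item Among the minimal jumps from the current rectangulation to an unvisited member of~$\cC_n$, consider those of the rectangle with the largest index.
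If there is exactly one, perform it, visit the result, and repeat~J2.
Otherwise stop.
\end{enumerate}

\begin{theorem}[{\cite[Thm.~5]{MM23}}]
\label{thm:greedy}
If $\cC_n$ is zigzag, then Algorithm~J started at~$V_n$ visits each member of~$\cC_n$ exactly once.
If in addition $\cC_n$ is symmetric and $n\geq 2$, then a minimal jump leads from the last rectangulation back to the first.
\end{theorem}

For $n=1$ the list has a single entry, so there is no cycle to close.

\section{The memoryless algorithm}
\label{sec:memoryless}

The second algorithm stores the current rectangulation~$R$, a direction~$o_j$ for each rectangle, and an array~$s$ whose last entry names the rectangle that jumps next.

\medskip
\noindent\textbf{Algorithm M} (memoryless).
The input is a zigzag set $\cC_n\subseteq\cR_n$.
\begin{enumerate}[label=\textbf{M\arabic*.},leftmargin=11mm]
\item Let $R\gets V_n$, $o\gets(\dirl,\ldots,\dirl)$ and $s\gets(1,\ldots,n)$.
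\item Visit~$R$.
\item Let $j\gets s_n$. If $j=1$, stop.
\item Apply to~$R$ the minimal jump of~$r_j$ in direction~$o_j$ that leads to a member of~$\cC_n$.
\item Let $s_n\gets n$.
If $o_j=\dirl$ and $R^{[j]}$ is bottom-based, or if $o_j=\dirr$ and $R^{[j]}$ is right-based, then reverse~$o_j$, let $s_j\gets s_{j-1}$, and then let $s_{j-1}\gets j-1$.
Return to~M2.
\end{enumerate}

\begin{theorem}[{\cite[Thm.~8]{MM23}}]
\label{thm:memoryless}
If $\cC_n$ is zigzag, then Algorithm~M visits each member of~$\cC_n$ exactly once, in the same order as Algorithm~J started at~$V_n$.
\end{theorem}

\section{Proofs of Theorems~\ref{thm:greedy} and~\ref{thm:memoryless}}
\label{sec:proofs}

Throughout this section $\cC_n$ is a fixed zigzag set.

\subsection{Rectangulations as words}

Encode $R\in\cR_n$ by the word $x_2x_3\cdots x_n$, where
\[
x_j:=\frac{i-1}{\nu(P)-1}\in[0,1]\qquad\text{if } P=R^{[j-1]}\text{ and }R^{[j]}=c_i(P).
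\]
By Lemma~\ref{lem:tree}~(a) and~(b), this word is well defined and determines~$R$, so we identify the two.
Then $R^{[j]}$ is the prefix $x_2\cdots x_j$.
For $j\geq 2$ it is bottom-based exactly if $x_j=0$, and right-based exactly if $x_j=1$.
In particular, $V_n=1\cdots 1$.
The definitions of Section~\ref{sec:greedy} now read as follows.
\begin{itemize}[leftmargin=6mm]
\item A jump of~$r_j$ changes the letter~$x_j$ and no other, and it requires $x_{j+1},\ldots,x_n\in\{0,1\}$.
Left jumps decrease~$x_j$, and right jumps increase it.
A minimal jump skips no letter~$a$ with $x_2\cdots x_{j-1}a\in\cC_j$.
\item The zigzag property says that a word of~$\cC_j$, followed by any $n-j$ letters from $\{0,1\}$, is a word of~$\cC_n$.
\end{itemize}

\subsection{Sweeps}
\label{sec:sweeps}

Let $w=x_2\cdots x_n\in\cC_n$ and $2\leq j\leq n+1$.
The \emph{$j$-class} of~$w$ consists of the words in~$\cC_n$ with the prefix $u:=x_2\cdots x_{j-1}$.
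We call $w$ \emph{$j$-binary} if $x_j,\ldots,x_n\in\{0,1\}$.

For a $j$-binary word~$w$ we define a list $S_j(w)$, the \emph{$j$-sweep} from~$w$.
The list $S_{n+1}(w)$ consists of $w$ alone.
For $j\leq n$, let $a_1,\ldots,a_m$ be the letters~$a$ with $ua\in\cC_j$, sorted monotonically so that $a_1=x_j$.
Both $0$ and~$1$ occur among them, so $m\geq 2$ and $a_m=1-x_j$.
We define
\begin{equation}
\label{eq:sweep}
S_j(w):=S_{j+1}(w_1),\,S_{j+1}(w_2),\,\ldots,\,S_{j+1}(w_m),
\end{equation}
where $w_1:=w$, and where $w_{i+1}$ is obtained from the last word~$z_i$ of $S_{j+1}(w_i)$ by changing the letter in position~$j$ from $a_i$ to~$a_{i+1}$.
For example, for $\cC_3=\cR_3$ the sweep $S_2(11)$ is $11,\ 1\frac12,\ 10,\ 00,\ 0\frac12,\ 01$.

\begin{lemma}
\label{lem:sweep}
The list $S_j(w)$ is well defined, starts with~$w$, contains each word of the $j$-class of~$w$ once and no other word, and ends with a $j$-binary word.
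In~\eqref{eq:sweep}, each step from $z_i$ to~$w_{i+1}$ is a minimal jump of~$r_j$.
\end{lemma}

\begin{proof}
We use downward induction on~$j$, the case $j=n+1$ being trivial.
If $w_i$ is $(j+1)$-binary with prefix~$ua_i$, then so is~$z_i$.
Hence for $i<m$ the word $w_{i+1}$ lies in~$\cC_n$ by the zigzag property, is $(j+1)$-binary with prefix~$ua_{i+1}$, and arises from~$z_i$ by a minimal jump of~$r_j$.
The $(j+1)$-classes of $w_1,\ldots,w_m$ partition the $j$-class of~$w$, and $z_m$ is $j$-binary because $a_m\in\{0,1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:greedy}}

\begin{lemma}
\label{lem:greedy}
Suppose that Algorithm~J visits a $j$-binary word~$w$ before any other word of its $j$-class.
Then its visits, starting with this one, begin with~$S_j(w)$.
\end{lemma}

\begin{proof}
We use downward induction on~$j$, the case $j=n+1$ being trivial.
Suppose that the algorithm has followed~\eqref{eq:sweep} up to~$w_i$.
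This is the first visited word with prefix~$ua_i$, so by induction the algorithm runs through $S_{j+1}(w_i)$ and arrives at~$z_i$.
If $i=m$, we are done.
Otherwise, the visited words with prefix~$u$ are now exactly those with one of $a_1,\ldots,a_i$ in position~$j$.
So every jump within~$\cC_n$ of a rectangle~$r_k$ with $k>j$ leads to a visited word, and so does every jump of~$r_j$ towards~$a_1$.
The minimal jump of~$r_j$ towards~$a_m$ leads to the unvisited word~$w_{i+1}$.
Hence J2 performs this jump.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The word $V_n=1\cdots 1$ is $2$-binary, and its $2$-class is~$\cC_n$.
By Lemmas~\ref{lem:sweep} and~\ref{lem:greedy}, the algorithm visits all of~$\cC_n$ in the order~$S_2(V_n)$.
Then it stops, as nothing is left unvisited.

For $2\leq j\leq n$, the list $S_2(V_n)$ is a concatenation of $j$-sweeps, one for each prefix in~$\cC_{j-1}$.
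Each of them takes the letter~$x_j$ from one of $0,1$ to the other, and the steps between them change only earlier letters.
Thus the last word of the list satisfies
\begin{equation}
\label{eq:last}
x_j=\begin{cases}1&\text{if $|\cC_{j-1}|$ is even},\\ 0&\text{if $|\cC_{j-1}|$ is odd}.\end{cases}
\end{equation}
We have $|\cC_1|=1$.
If $\cC_n$ is symmetric, then by Lemma~\ref{lem:tree}~(c) reflection is an involution without fixed points on each of $\cC_2,\ldots,\cC_n$, so these sets have even size.
The last word is therefore $01\cdots 1$.
A jump of~$r_2$ turns it into $11\cdots 1$, and this jump is minimal because $\nu(\square)=2$.
\end{proof}

\begin{remark}
The proof also shows when the conclusions fail.
As a jump changes only one letter, \eqref{eq:last} shows that for $n\geq 2$ the listing is cyclic if and only if $|\cC_2|,\ldots,|\cC_{n-1}|$ are all even.
Moreover, Algorithm~J lists all of~$\cC_n$ if and only if it starts at one of the $2^{n-1}$ words over~$\{0,1\}$.
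For these words, Lemma~\ref{lem:greedy} applies with $j=2$.
For any other start~$w$, let $j$ be the last position with $x_j\notin\{0,1\}$.
The algorithm runs through $S_{j+1}(w)$ and then stops, because $r_j$ can jump to an unvisited word in both directions.
For permutations, the parity criterion and the sufficiency of the corresponding starts appear in~\cite{HHMW22}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:memoryless}}

We say that $o_k$ \emph{points inward} if the current word has $x_k=1$ and $o_k=\dirl$, or $x_k=0$ and $o_k=\dirr$.

\begin{lemma}
\label{lem:memoryless}
Let $2\leq j\leq n+1$.
Suppose that Algorithm~M visits a word~$w$ while $o_j,\ldots,o_n$ point inward and, for some~$t$,
\[
(s_{j-1},\ldots,s_n)=(t,\,j,\ldots,n).
\]
Then its visits, starting with this one, begin with~$S_j(w)$.
At the last visit of this sweep, $o_j,\ldots,o_n$ again point inward,
\[
(s_{j-1},\ldots,s_n)=(j-1,\ldots,n-1,\,t),
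\]
and all other entries of $o$ and~$s$ are unchanged.
\end{lemma}

\begin{proof}
Note that $w$ is $j$-binary, as $o_j,\ldots,o_n$ point inward.
We use downward induction on~$j$.
For $j=n+1$ there is a single visit, and both displays say $s_n=t$.

Let $j\leq n$, and write $\sigma:=(s_{j-1}\mid s_j,\ldots,s_n)$.
Suppose that the algorithm has followed~\eqref{eq:sweep} up to~$w_i$, where $i<m$, in the following state:
$\sigma=(t\mid j,\ldots,n)$, the direction $o_j$ points towards~$a_m$, and $o_{j+1},\ldots,o_n$ point inward.
This holds for $i=1$.
By induction, with $j+1$ in place of~$j$ and $s_j=j$ in place of~$t$, the algorithm runs through $S_{j+1}(w_i)$ and reaches~$z_i$ with
\[
\sigma=(t\mid j,\ldots,n-1,\,j),
\]
with $o_j$ unchanged, and with $o_{j+1},\ldots,o_n$ pointing inward.
So M3 selects~$j$, line M4 jumps to~$w_{i+1}$, and the first assignment in~M5 restores $\sigma=(t\mid j,\ldots,n)$.
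The jump does not change the letters after position~$j$, so $o_{j+1},\ldots,o_n$ still point inward.

The test in~M5 succeeds exactly if the new letter is~$a_m$.
If $i+1<m$, we are therefore back in the state assumed above.
If $i+1=m$, then $o_j$ is reversed, so that it points inward, and $w_m$ is visited with
\[
\sigma=(j-1\mid t,\,j+1,\ldots,n).
\]
By induction once more, the algorithm runs through $S_{j+1}(w_m)$ and reaches~$z_m$ with
\[
\sigma=(j-1\mid j,\ldots,n-1,\,t)
\]
and with $o_j,\ldots,o_n$ pointing inward.
No step has changed $o_1,\ldots,o_{j-1}$ or $s_1,\ldots,s_{j-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memoryless}]
After~M1, the hypothesis of Lemma~\ref{lem:memoryless} holds for $w=V_n$, $j=2$ and $t=1$.
So Algorithm~M visits $S_2(V_n)$, which is the listing produced by Algorithm~J.
At the last visit we have $s_n=t=1$, and M3 stops the algorithm.
\end{proof}

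\section{Open questions}
\label{sec:open}

The block-aligned rectangulations of~\cite[Sec.~9]{MM23} do not form a zigzag set, and they are generated there with a modified tree and a modified oracle.
Section~\ref{sec:proofs} uses very little about the tree, so it is natural to ask whether this class has an encoding by words for which the oracle is as easy to verify as the two algorithms above.

\end{document}
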